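\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Cereceda's conjecture holds for bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two proper $k$-colorings of a $d$-degenerate graph on $n$ vertices, where $k\ge d+2$. How many single vertex recolorings are needed to go from the first to the second through proper colorings? Cereceda conjectured in 2007 that $O(n^2)$ are enough. The best published bound is $O(n^{d+1})$, even for bipartite graphs.

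We prove the conjecture for all bipartite graphs, with a constant that does not depend on $d$: there is always a transformation of length at most $n(n+1)/2$. The proof gives a simple algorithm and extends to list colorings, for which the bound is exact. We also show that, for every $d\ge1$, some $d$-degenerate bipartite graphs need a quadratic number of steps when $k=d+2$, whereas $n^{1+o(1)}$ steps suffice for all of them as soon as $k\ge d+3$.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one has to move between two solutions of an instance by elementary changes, without ever leaving the set of solutions. Once this is known to be possible, the main issue is the number of changes. We study this number for graph colorings, and refer to~\cite{Heuvel13} for a survey of the area.

\paragraph*{Graph recoloring.}
All colorings in this paper are proper, and $n$ is the number of vertices of the graph $G$. The \emph{reconfiguration graph} $\G(G,k)$ has a node for each coloring of $G$ with colors $1,\ldots,k$, and an edge between two colorings that disagree on a single vertex. A \emph{transformation} is a walk in this graph. We say that $G$ is \emph{$d$-degenerate} if its vertices can be ordered so that each of them has at most $d$ earlier neighbors.

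For such a graph, $\G(G,k)$ is connected whenever $k\ge d+2$~\cite{CHJ08,Dyer06}. The classical proof only gives an exponential bound on the diameter, and the following conjecture is a central problem of the field.

\begin{conjecture}[Cereceda~\cite{Cereceda}]\label{conj}
If $G$ is $d$-degenerate and $k\ge d+2$, then $\G(G,k)$ has diameter $O_d(n^2)$.
\end{conjecture}

Bousquet and Heinrich~\cite{BH22} proved the upper bound $O_d(n^{d+1})$, and a quadratic bound when $k\ge\frac32(d+1)$. They also stated a stronger form of Conjecture~\ref{conj}, in which the constant is independent of $d$. Quadratic bounds are known for chordal and chordal bipartite graphs~\cite{BJLPP14}, when $k$ exceeds the treewidth by at least two~\cite{BB18}, and for planar bipartite graphs with five colors~\cite{BH22}. Each of these three results uses a decomposition or an embedding of the graph.

A second line of work asks how many colors make the diameter linear. Bousquet and Perarnau~\cite{BP16} showed that $2d+2$ are enough. Bousquet and Bartier~\cite{BB19} showed that $d+4$ are enough for chordal graphs of bounded degree, and asked whether $d+3$ are enough for all $d$-degenerate graphs of bounded degree. Bartier et al.~\cite{Bartier23} later conjectured this with no assumption on the degree. For $k=d+3$, the general upper bound given in~\cite{BH22} is $O_d(n^{\lceil (d+1)/2\rceil})$. Both conjectures are reported in~\cite{CWY26} to be open for every $d\ge2$.

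\paragraph*{Our results.}
We prove the stronger form of Conjecture~\ref{conj} for all bipartite graphs. From now on, $d\ge1$.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-degenerate bipartite graph and let $k\ge d+2$. The diameter of $\G(G,k)$ is at most $n(n+1)/2$. A transformation of at most this length between two given colorings can be computed in time $O(dn^2)$.
\end{theorem}

As far as we know, no polynomial bound with an exponent independent of $d$ was available for this class. Planar bipartite graphs are $3$-degenerate, so Theorem~\ref{thm:main} improves the bound $4n^2$ obtained for them by discharging in~\cite{BH22}. We actually prove a list version (Theorem~\ref{thm:list}), in which $n(n+1)/2$ is attained for every $n$. Without lists, the order of magnitude is still the right one for each value of $d$.

\begin{theorem}\label{thm:lower}
Let $d$ be fixed. For every large even $n$, there is a $d$-degenerate bipartite graph $G$ on $n$ vertices such that $\G(G,d+2)$ has diameter at least $(1-o(1))\frac{n^2}{96d(d+1)}$.
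\end{theorem}

One more color brings the exponent down from $2$ to $1$.

\begin{theorem}\label{thm:linear}
Let $G$ be a $d$-degenerate bipartite graph and let $k\ge d+3$. Any two $k$-colorings of $G$ are joined by a transformation that recolors each vertex at most $2^{O_d(\sqrt{\log n})}$ times. In particular, for fixed $d$, the diameter of $\G(G,k)$ is at most $n^{1+o(1)}$.
\end{theorem}

Together, these theorems determine the exponent of the worst-case diameter of $\G(G,k)$ over $d$-degenerate bipartite graphs $G$, for all $d$ and all $k\ge d+2$. None of them assumes a bound on the maximum degree.

We do not settle Conjecture~\ref{conj} for graphs with odd cycles, and Theorem~\ref{thm:linear} misses the conjectured linear bound by a subpolynomial factor. This suggests two next steps.

\begin{question}
Does Conjecture~\ref{conj} hold for $3$-colorable graphs?
\end{question}

\begin{question}
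Does $\G(G,d+3)$ have diameter $O_d(n)$ for every $d$-degenerate bipartite graph $G$?
\end{question}

\paragraph*{Proof outline.}
As in~\cite{CHJ08,Dyer06}, we insert the vertices one at a time into an existing transformation. In the classical argument, the new vertex steps aside whenever a neighbor is about to take its color. It may then move as often as all its earlier neighbors together, which causes the exponential growth.

We group the moves into \emph{rounds}, and look for rounds that the new vertex can answer with a single move. Suppose that all the neighbors that move during a round \emph{take} the same color $c$. Then the neighbors use at most $d+1$ colors during the round. The new vertex has to move only if it has color $c$, and it has somewhere to go. However, the answers form a move of a different kind: many vertices \emph{leave} the color $c$, and they go to arbitrary colors.

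The main idea is that this second kind of move is the first one with time reversed. We therefore compute the colors of one side of the bipartition forwards from the initial coloring, and those of the other side backwards from the target coloring. Each side then produces exactly the kind of move that the other side can answer. A new vertex may end up with a wrong color at one end of the transformation, and one additional round corrects it. So $n$ rounds are enough.

In addition, a round keeps its color as it spreads through the graph. With $d+3$ colors, each vertex can afford to stay away from one prescribed color, and a layer of vertices that stay away from $c$ stops all the rounds of color $c$. Hence $k$ consecutive layers stop every round. We call them a \emph{buffer}, after the buffers with which Bousquet and Bartier~\cite{BB19} localize recolorings in a clique tree. Theorem~\ref{thm:linear} follows by nesting buffers on about $\sqrt{\log n}$ time scales, in the spirit of the hierarchical rebuilding used in dynamic coloring~\cite{Barba19}.

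Section~\ref{sec:def} defines rounds. Section~\ref{sec:algo} states three lemmas and derives the theorems from them. The lemmas are proved in Sections~\ref{sec:ext} to~\ref{sec:pot}.

\section{Rounds and schedules}\label{sec:def}

Let $G$ be a bipartite graph with sides $X$ and $Y$.

\subsection{Orderings and lists}

Fix an ordering $v_1,\ldots,v_n$ of the vertices, and let $G_i=G[\{v_1,\ldots,v_i\}]$. The \emph{parents} of a vertex $v$ are its earlier neighbors, and $P(v)$ is the set of these parents. All of them lie on the side opposite to $v$. When $G$ is $d$-degenerate, we use an ordering with $|P(v)|\le d$ for all $v$.

Each vertex $v$ has a list $L(v)$ of allowed colors, and an \emph{$L$-coloring} is a coloring that respects the lists. Following~\cite{BH22}, we say that $L$ is \emph{feasible} if $|L(v)|\ge|P(v)|+2$ for every $v$. All our lists are feasible. For ordinary colorings, $L(v)=\{1,\ldots,k\}$.

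\subsection{Schedules}

\begin{definition}[Schedule]
A \emph{schedule} of $G_i$ with $m$ rounds consists of colors $c_1,\ldots,c_m$ and of a function $f_v:\{0,\ldots,m\}\to L(v)$ for each vertex $v$ of $G_i$. We call $c_t$ the \emph{color of round $t$}, and say that $v$ \emph{moves} in round $t$ if $f_v(t-1)\ne f_v(t)$. We require the following.
\begin{enumerate}
\item[(S1)] If $x\in X$ moves in round $t$, then $f_x(t)=c_t$.
\item[(S2)] If $y\in Y$ moves in round $t$, then $f_y(t-1)=c_t$.
\item[(S3)] For every edge $xy$ of $G_i$ with $x\in X$ and $y\in Y$, we have $f_x(t)\ne f_y(t)$ for $0\le t\le m$, and $f_x(t-1)\ne f_y(t)$ for $1\le t\le m$.
\end{enumerate}
The schedule goes \emph{from} the coloring $v\mapsto f_v(0)$ \emph{to} the coloring $v\mapsto f_v(m)$.
\end{definition}

\begin{observation}\label{obs:run}
A schedule from $\alpha$ to $\beta$ gives a transformation from $\alpha$ to $\beta$ through $L$-colorings, in which each vertex is recolored once for each round in which it moves.
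\end{observation}
\begin{proof}
In round $t$, first recolor the moving vertices of $Y$ one by one, and then those of $X$. An edge $xy$ is always colored $(f_x(t-1),f_y(t-1))$, $(f_x(t-1),f_y(t))$ or $(f_x(t),f_y(t))$. By (S3), its ends never have the same color.
\end{proof}

Two schedules can be concatenated if the first ends where the second starts. We will add rounds of two simple types, for which (S1)--(S3) are immediate.

\begin{observation}\label{obs:single}
\begin{enumerate}
\item Keeping an $L$-coloring unchanged is a round, whose color is arbitrary. We call it an \emph{idle} round.
\item A step between two $L$-colorings that only changes the color of $v$, from $a$ to $b$, is a round. Its color is $b$ if $v\in X$, and $a$ if $v\in Y$.
\end{enumerate}
\end{observation}

\subsection{The forward and backward rules}

Consider a schedule of $G_{i-1}$ with $m$ rounds, and let $v=v_i$. The set of \emph{free colors} of $v$ at time $t$ is
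\[
F(t)=L(v)\setminus\{f_u(t):u\in P(v)\}.
\]
Since $L$ is feasible, $|F(t)|\ge2$. We define $f_v$ by one of two rules, according to the side of $v$.

\paragraph*{Forward rule, for $v\in Y$.}
Start with any $f_v(0)\in F(0)$. For $t=1,\ldots,m$:
\begin{itemize}
\item if $f_v(t-1)\ne c_t$, set $f_v(t)=f_v(t-1)$;
\item if $f_v(t-1)=c_t$, choose $f_v(t)$ in $F(t-1)\setminus\{c_t\}$.
\end{itemize}

\paragraph*{Backward rule, for $v\in X$.}
Start with any $f_v(m)\in F(m)$. For $t=m,\ldots,1$:
\begin{itemize}
\item if $f_v(t)\ne c_t$, set $f_v(t-1)=f_v(t)$;
\item if $f_v(t)=c_t$, choose $f_v(t-1)$ in $F(t)\setminus\{c_t\}$.
\end{itemize}

In both rules, if no parent of $v$ moves in round $t$, then the move in the second item is \emph{optional}: we are also allowed to give $f_v(t-1)$ and $f_v(t)$ the same value $c_t$. This option is only needed for Theorem~\ref{thm:linear}.

\section{Algorithm outline}\label{sec:algo}

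Our two algorithms insert $v_1,\ldots,v_n$ in this order. They rest on the fact that a vertex can be inserted without creating any round, provided that its color is prescribed at only one end of the schedule.

\begin{lemma}\label{lem:ext}
Given a schedule of $G_{i-1}$, any function $f_{v_i}$ produced by the forward rule (if $v_i\in Y$) or by the backward rule (if $v_i\in X$) extends it to a schedule of $G_i$ with the same rounds.
\end{lemma}
\begin{proof}[Outline of the proof]
A vertex of $Y$ can lose only the free color $c_t$ during round $t$. The same holds for a vertex of $X$ when time runs backwards. The details are in Section~\ref{sec:ext}.
\end{proof}

Let $\gamma$ be the coloring that gives color $1$ to $X$ and color $2$ to $Y$.

\begin{lemma}\label{lem:buffer}
Suppose that $G$ is $d$-degenerate and $k=d+3$. Let $M,h$ be positive integers with $M^h\ge n$. Every $k$-coloring of $G$ can be transformed into $\gamma$ by recoloring each vertex at most
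\[
2kM(h+1)(d+1)^{k(h+1)}+2
\]
times.
\end{lemma}
\begin{proof}[Outline of the proof]
We split the ordering recursively into $M$ intervals, with $h$ levels of recursion. Each interval is responsible for at most $2kM$ rounds, and a buffer keeps these rounds within distance $k(h+1)$ of it. A vertex is close to few intervals, since every vertex has at most $d$ parents. The details are in Section~\ref{sec:buffer}.
\end{proof}

The last lemma is used for the lower bound. Let $H_N$ be the bipartite graph with vertices $x_1,\ldots,x_N,y_1,\ldots,y_N$ in which $x_iy_j$ is an edge if and only if $0<|i-j|\le d$. The ordering $x_1,y_1,x_2,y_2,\ldots$ shows that $H_N$ is $d$-degenerate.

For a sequence of $d+2$ colors from $\{1,\ldots,d+2\}$, let $\sgn$ be its sign if it is a permutation, and $0$ otherwise. Let $w_i=\min(i,N-d-i)$. For a $(d+2)$-coloring $\phi$ of $H_N$, define
\[
\Phi(\phi)=\sum_{i=1}^{N-d-1}(-1)^{di}\,w_i\,\sgn\bigl(\phi(x_i),\ldots,\phi(x_{i+d+1})\bigr).
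\]

\begin{lemma}\label{lem:pot}
If $\phi$ and $\phi'$ are adjacent in $\G(H_N,d+2)$, then $|\Phi(\phi)-\Phi(\phi')|\le d+1$.
\end{lemma}
\begin{proof}[Outline of the proof]
Without the weights $w_i$, the changes in the terms of $\Phi$ telescope, and consecutive weights differ by at most one. The details are in Section~\ref{sec:pot}.
\end{proof}

We now derive the theorems, beginning with the list version of the main result.

\begin{theorem}\label{thm:list}
Let $G$ be a bipartite graph with an ordering $v_1,\ldots,v_n$ and feasible lists $L$. Any two $L$-colorings $\alpha$ and $\beta$ are joined by a transformation through $L$-colorings that recolors each $v_i$ at most $i$ times.
\end{theorem}
\begin{proof}
We build, by induction on $i$, a schedule of $G_i$ from $\alpha$ to $\beta$ (both restricted to $G_i$) that has $i$ rounds and in which each $v_j$ moves at most $j$ times. There is nothing to do for $i=0$. Suppose that the schedule of $G_{i-1}$ is built, and let $v=v_i$. Since $\alpha$ and $\beta$ are proper, $\alpha(v)\in F(0)$ and $\beta(v)\in F(i-1)$.

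If $v\in Y$, apply the forward rule with $f_v(0)=\alpha(v)$. By Lemma~\ref{lem:ext}, we obtain a schedule of $G_i$ from $\alpha$ to a coloring that agrees with $\beta$ except possibly on $v$. By Observation~\ref{obs:single}, one more round at the end, possibly idle, leads to $\beta$.

If $v\in X$, apply the backward rule with $f_v(i-1)=\beta(v)$. We obtain a schedule of $G_i$ that ends at $\beta$ and starts at a coloring that agrees with $\alpha$ except possibly on $v$. One more round at the beginning makes it start at $\alpha$.

In both cases there are now $i$ rounds, so $v_i$ moves at most $i$ times. No move of an earlier vertex has been added. For $i=n$, we conclude by Observation~\ref{obs:run}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lists $L(v)=\{1,\ldots,k\}$ are feasible, so Theorem~\ref{thm:list} gives a transformation of length at most $1+2+\cdots+n$. A degeneracy ordering and a bipartition can be found in linear time. Each of the $O(n^2)$ steps of the rules takes time $O(d)$, since a suitable color can be found among $1,\ldots,d+2$.
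\end{proof}

The standard height argument for $3$-colorings~\cite{BJLPP14,CHJ11} shows that Theorem~\ref{thm:list} is exact.

\begin{observation}
For every $n$, there is an instance of Theorem~\ref{thm:list} in which every transformation from $\alpha$ to $\beta$ recolors each $v_i$ at least $i$ times.
\end{observation}
\begin{proof}
Take the path $v_1\cdots v_n$, with $L(v_1)=\{1,2\}$ and all the other lists equal to $\{1,2,3\}$. Let $\alpha(v_i)\equiv3-i$ and $\beta(v_i)\equiv3+i$ modulo $3$. Give $v_i$ the initial height $3-i$. When a vertex is recolored, change its height by $\pm2$ so that it stays congruent to its color. Its neighbors have the third color, so adjacent heights still differ by exactly $1$. The height of $v_1$ stays in $\{2,4\}$, and thus ends at $4$. Hence $v_i$ ends at height $3+i$, which takes at least $i$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
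Take $G=H_N$ with $N=n/2$. Color $x_1,x_2,\ldots$ by repeating the following pattern of length $6d$:
\[
\underbrace{1,\ldots,1}_{2d},\ 2,3,\ldots,d+1,\ \underbrace{d+2,\ldots,d+2}_{3d}.
\]
Consider a set of at most $2d+1$ consecutive positions on which all $d+2$ colors appear. Given the lengths of the two constant runs, it contains $d+2$ consecutive positions colored $1,2,\ldots,d+2$, and it contains each of the colors $2,\ldots,d+1$ only once.

If the neighbors of $y_j$ used all the colors, this would apply to the positions at distance at most $d$ from $j$. Position $j$ would then be strictly inside the run $1,2,\ldots,d+2$, and the color of $x_j$ would appear on no neighbor of $y_j$, a contradiction. So the pattern extends to a $(d+2)$-coloring $\alpha$ of $H_N$.

Since $d+2\le2d+1$, the same remark shows that the non-zero terms of $\Phi(\alpha)$ are those with $i\equiv2d\pmod{6d}$. For these terms $i$ is even and the permutation is the identity. Therefore
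\[
\Phi(\alpha)=\sum_{i\equiv 2d\ (\mathrm{mod}\ 6d)}w_i=(1+o(1))\frac{N^2}{24d}.
\]
We also have $\Phi(\gamma)=0$. By Lemma~\ref{lem:pot}, the distance from $\alpha$ to $\gamma$ is at least $\Phi(\alpha)/(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $n\ge2$. It is enough to transform any coloring into $\gamma$. When $k=d+3$, apply Lemma~\ref{lem:buffer} with $h=\lceil\sqrt{\log_2n}\,\rceil$ and $M=2^h$. When $k>d+3$, we set aside the vertices whose color exceeds $d+3$, as in~\cite{BH22}. We bring the other vertices to their colors in $\gamma$ using only the colors $1,\ldots,d+3$. Each vertex that was set aside can then directly take its color in $\gamma$.
\end{proof}

\section{Proof of Lemma~\ref{lem:ext}}\label{sec:ext}

Let $v=v_i$. The rules can always be carried out because $|F(t)|\ge2$, and they respect (S1) and (S2) by construction. It remains to check (S3) on the edges between $v$ and its parents.

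\smallskip\noindent\textbf{Case 1:} $v\in Y$.
The parents of $v$ are in $X$. Since $f_v(0)\in F(0)$, condition (S3) amounts to
\begin{equation}\label{eq:fw}
f_v(t)\in F(t-1)\cap F(t)\qquad\text{for }1\le t\le m.
\end{equation}
By (S1), a parent that moves in round $t$ takes the color $c_t$. Thus
\[
F(t-1)\setminus\{c_t\}\subseteq F(t).
\]
Assume by induction that $f_v(t-1)\in F(t-1)$. If $v$ declines an optional move in round $t$, then no parent moves, so $F(t)=F(t-1)$ and~\eqref{eq:fw} holds. In all other cases the rule gives $f_v(t)\in F(t-1)\setminus\{c_t\}$, and~\eqref{eq:fw} follows from the inclusion.

\smallskip\noindent\textbf{Case 2:} $v\in X$.
The parents of $v$ are in $Y$. Since $f_v(m)\in F(m)$, condition (S3) amounts to
\begin{equation}\label{eq:bw}
f_v(t-1)\in F(t-1)\cap F(t)\qquad\text{for }1\le t\le m.
\end{equation}
By (S2), a parent that moves in round $t$ had the color $c_t$. Thus
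\[
F(t)\setminus\{c_t\}\subseteq F(t-1).
\]
Assume by downward induction that $f_v(t)\in F(t)$. If $v$ declines an optional move in round $t$, then $F(t-1)=F(t)$ and~\eqref{eq:bw} holds. In all other cases $f_v(t-1)\in F(t)\setminus\{c_t\}$, and~\eqref{eq:bw} follows from the inclusion. \qed

\section{Proof of Lemma~\ref{lem:buffer}}\label{sec:buffer}

Let $\alpha$ be the initial coloring. All the lists are $\{1,\ldots,k\}$ with $k=d+3$, so a vertex has at least three free colors at any time. We first fix the sequence of rounds, then construct the schedule, and finally count the moves.

\paragraph*{The sequence of rounds.}
For $0\le\ell\le h$, the \emph{intervals of level $\ell$} are the non-empty sets of the form $\{v_i:qM^\ell<i\le(q+1)M^\ell\}$, where $q$ is an integer. Intervals of different levels are regarded as distinct, even if they are equal as sets. The only interval of level $h$ is $V(G)$, and we call it the \emph{root}. The \emph{parts} of an interval of level $\ell\ge1$ are the at most $M$ intervals of level $\ell-1$ that it contains.

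A \emph{sweep} is a sequence of $k$ rounds of colors $1,\ldots,k$. We associate with each interval two sequences of rounds, its \emph{core} and its \emph{block}.
\begin{itemize}
\item The core of the interval $\{v\}$ of level $0$ is a single round, the \emph{private round} of $v$. Its color will be chosen when $v$ is inserted.
\item The block of an interval consists of an opening sweep, its core, and a closing sweep.
\item The core of an interval of positive level is the concatenation of the blocks of its parts, by decreasing indices.
\end{itemize}
The whole sequence is the core of the root, followed by a \emph{final round} of color $1$. The private rounds appear in it in the order $v_n,\ldots,v_1$.

Every round but the final one is \emph{owned} by the interval of lowest level whose core contains it. An interval of level $0$ owns a private round, and any other interval owns the opening and closing sweeps of its parts. So each interval owns at most $2kM$ rounds.

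\paragraph*{Buffers.}
For an interval $J$, let $\dist(J,v)$ be the smallest $r$ such that there is a path $u_0,\ldots,u_r=v$ with $u_0\in J$ and $u_{j-1}\in P(u_j)$ for all $j\geq 1$. It is infinite if there is no such path. Let $J$ have level $\ell<h$. For $1\le c\le k$, the \emph{layer $c$} of $J$ is the set of vertices $v$ with
\[
\dist(J,v)=k\ell+c.
\]
These $k$ layers form the \emph{buffer} of $J$. In all the rounds of the block of $J$, we declare the color $c$ \emph{banned} for the vertices of layer $c$.

\begin{observation}\label{obs:oneban}
In any round, at most one color is banned for a given vertex.
\end{observation}
\begin{proof}
The intervals whose blocks contain a given round are nested and have distinct levels. Let $J'\subseteq J$ be two of them, of levels $\ell'<\ell$. If $v$ is in the buffer of $J'$, then $\dist(J,v)\le\dist(J',v)\le k(\ell'+1)\le k\ell$. So $v$ is not in the buffer of $J$.
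\end{proof}

\paragraph*{The schedule.}
For each $i$ we construct a schedule of $G_i$ that starts at $\alpha$ and whose rounds are those of the sequence from the private round of $v_i$ onwards. In its last coloring, the vertices of color $1$ will be exactly those of $X$. To insert $v=v_i$, we perform three steps.
\begin{enumerate}
\item Add idle rounds at the beginning of the schedule of $G_{i-1}$ until it contains all the rounds that follow the private round of $v$. None of the added rounds is private, so their colors are already known.
\item Apply the forward rule from the color $\alpha(v)$ if $v\in Y$, and the backward rule from the color $1$ if $v\in X$. In the latter case the color $1$ is free at the end, because the parents of $v$ are in $Y$. Make an optional move in a round exactly when the color of the round is banned for $v$, or when $v\in Y$ and the round is the final one. Whenever the rule chooses a color in a round, choose one that is not banned for $v$ in this round.
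\item Add the private round of $v$ at the beginning. If $v\in X$ and its first color $a$ differs from $\alpha(v)$, this round has color $a$ and recolors $v$ from $\alpha(v)$ to $a$. Otherwise it is an idle round of color $1$.
\end{enumerate}
The choices in Step 2 are possible: among at least three free colors, we exclude the color of the round and, by Observation~\ref{obs:oneban}, at most one other. By Lemma~\ref{lem:ext} and Observation~\ref{obs:single}, the result is a schedule of $G_i$ starting at $\alpha$. If $v\in Y$, then $v$ does not have color $1$ after the final round, as required.

From now on we consider the schedule obtained for $G=G_n$.

\begin{observation}\label{obs:stop}
A vertex $v$ in layer $c$ of an interval $J$ does not move in any round of color $c$ of the core of $J$.
\end{observation}
\begin{proof}
The vertex $v$ is not in $J$ and comes after some vertex of $J$ in the ordering, so it comes after all of them. Its private round therefore precedes the block of $J$, and its colors in this block are determined by Step 2.

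If $v\in Y$, it does not have color $c$ just after the round of color $c$ of the opening sweep, and the forward rule does not choose $c$ in the rest of the block. If $v\in X$, it does not have color $c$ just before the round of color $c$ of the closing sweep, and the backward rule does not choose $c$ earlier in the block. In both cases $v$ has color $c$ neither just before nor just after any round of the core. We conclude by (S1) and (S2).
\end{proof}

\begin{lemma}\label{lem:local}
If $v$ moves in a round of color $c$ owned by an interval $J$ of level $\ell$, then $\dist(J,v)<k\ell+c$.
\end{lemma}
\begin{proof}
If $J$ is the root, then $\dist(J,v)=0$. Otherwise, fix the round and use induction on the index of $v$.

If a parent of $v$ moves in this round, then $\dist(J,v)\le k\ell+c$ by induction. Observation~\ref{obs:stop} rules out equality.

Suppose now that no parent of $v$ moves. If this is the private round of $v$, then $J=\{v\}$ and we are done. Otherwise $v$ makes an optional move, so it is in layer $c$ of an interval $J'$ whose block contains the round. By Observation~\ref{obs:stop}, the round is not in the core of $J'$. It is thus in the opening or closing sweep of $J'$, which means that $J'$ is a part of $J$. Hence $\dist(J,v)\le\dist(J',v)=k(\ell-1)+c$.
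\end{proof}

\paragraph*{Counting the moves.}
Fix a vertex $v$. Since every vertex has at most $d$ parents, at most $(d+1)^{k(h+1)}$ vertices $u$ satisfy $\dist(\{u\},v)<k(h+1)$. By Lemma~\ref{lem:local}, every non-final round in which $v$ moves is owned by an interval containing such a vertex $u$. Each $u$ lies in $h+1$ intervals, and each interval owns at most $2kM$ rounds. So $v$ moves in at most $2kM(h+1)(d+1)^{k(h+1)}+1$ rounds.

By Observation~\ref{obs:run}, the schedule transforms $\alpha$ into a coloring in which all of $X$ has color $1$. Recoloring each vertex of $Y$ at most once more gives $\gamma$. \qed

\section{Proof of Lemma~\ref{lem:pot}}\label{sec:pot}

The function $\Phi$ is a higher-dimensional analogue of the winding numbers used for $3$-colorings in~\cite{CHJ11}. It comes from the degree of a map on the neighborhood complex of Lov\'asz~\cite{Lovasz78}, but the proof needs no topology.

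For any colors $b,a_0,\ldots,a_{d+1}$ in $\{1,\ldots,d+2\}$, we have
\begin{equation}\label{eq:cocycle}
\sgn(a_0,\ldots,a_{d+1})=\sum_{r=0}^{d+1}(-1)^r\sgn(b,a_0,\ldots,\widehat{a_r},\ldots,a_{d+1}),
\end{equation}
where the hat marks an omitted entry. Indeed, let $e_1,\ldots,e_{d+2}$ be the standard basis of $\mathbb{R}^{d+2}$, and consider the square matrix with rows $(1,e_b),(1,e_{a_0}),\ldots,(1,e_{a_{d+1}})$. Its first column is the sum of the others, so its determinant is $0$. Expanding along this column gives~\eqref{eq:cocycle}.

Recoloring a vertex $y_j$ does not affect $\Phi$. So assume that $\phi'$ is obtained from $\phi$ by giving the color $b$ to $x_q$. For $1\le i\le N-d$, let
\[
g_i=\begin{cases}\sgn\bigl(b,\phi(x_i),\ldots,\phi(x_{i+d})\bigr)&\text{if }i\le q\le i+d,\\ 0&\text{otherwise.}\end{cases}
\]
We claim that, for $1\le i\le N-d-1$,
\begin{equation}\label{eq:diff}
\sgn\bigl(\phi(x_i),\ldots,\phi(x_{i+d+1})\bigr)-\sgn\bigl(\phi'(x_i),\ldots,\phi'(x_{i+d+1})\bigr)=g_{i+1}+(-1)^{d+1}g_i.
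\end{equation}
Both sides vanish unless $q=i+p$ with $0\le p\le d+1$. In that case, apply~\eqref{eq:cocycle} with $a_r=\phi(x_{i+r})$ and consider the terms of the sum.
\begin{itemize}
\item The term $r=p$ equals $\sgn(\phi'(x_i),\ldots,\phi'(x_{i+d+1}))$.
\item A term with $1\le r\le d$ and $r\ne p$ is zero. Indeed, $y_{i+r}$ is adjacent to all of $x_i,\ldots,x_{i+d+1}$ except $x_{i+r}$, and in particular to $x_q$. Since $\phi$ and $\phi'$ are proper, the color of $y_{i+r}$ does not occur in $(b,a_0,\ldots,\widehat{a_r},\ldots,a_{d+1})$.
\item If $p\ne0$, the term $r=0$ equals $g_{i+1}$. If $p=0$, then $g_{i+1}=0$.
\item If $p\ne d+1$, the term $r=d+1$ equals $(-1)^{d+1}g_i$. If $p=d+1$, then $g_i=0$.
\end{itemize}
This proves~\eqref{eq:diff}. Multiply it by $(-1)^{di}w_i$ and sum over $i$. Since $w_0=w_{N-d}=0$, we get
\[
\Phi(\phi)-\Phi(\phi')=\sum_{i=1}^{N-d}(-1)^{d(i-1)}(w_{i-1}-w_i)\,g_i.
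\]
Each term has absolute value at most $1$, and at most $d+1$ of the $g_i$ are non-zero. \qed

\end{document}
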